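\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\expect}{E}
\DeclareMathOperator{\prob}{P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\numberwithin{equation}{section}

\begin{document}
\title[Convergence of Aligned Letter Pairs]{A Short Proof of the Convergence of Aligned Letter Pairs in Optimal Alignments of Random Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hauser and Matzinger proved that, for almost every scoring function, the frequencies of letter pairs in all optimal alignments of two i.i.d.\ strings converge almost surely to a deterministic limit. We deduce this in two paragraphs from the classical law of large numbers for the optimal score, which we also prove. The deduction uses no limit shape, no convex analysis and no derivatives. The exceptional scoring functions form a null set because a function on a line has at most one strict global minimizer. A separate short argument recovers the accompanying results on set convergence and exponential decay, and shows that the former holds without taking convex hulls.
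\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic Definitions and Overview}\label{overview}
Fix a finite alphabet $\mathcal A$ and a gap symbol $\mathfrak G$, and put $\mathcal A^*=\mathcal A\cup\{\mathfrak G\}$. An {\em alignment} $\pi$ of two strings of length $n$ is obtained by inserting gaps into both and writing one above the other, so that every column belongs to
\begin{equation*}
I:=(\mathcal A^*\times\mathcal A^*)\setminus\{(\mathfrak G,\mathfrak G)\}.
\end{equation*}
For $c\in I$, let $p_\pi(c)$ be the number of columns equal to $c$, divided by $n$. These numbers form the {\em empirical distribution vector} $\vec p_\pi\in[0,1]^I$. A {\em scoring function} is a vector $S\in\R^I$, and it gives $\pi$ the score $n\langle S,\vec p_\pi\rangle$. Alignments of maximal score are called {\em $S$-optimal}. Keeping the unused coordinate $(\mathfrak G,\mathfrak G)$ in $I$ would change none of our arguments.

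{\footnotesize For instance, the strings $\mathfrak{ab}$ and $\mathfrak{ba}$ admit the alignments
\begin{equation*}
\begin{array}{c|c|c}
\mathfrak G&\mathfrak a&\mathfrak b\\\hline
\mathfrak b&\mathfrak a&\mathfrak G
\end{array}
\qquad\text{and}\qquad
\begin{array}{c|c|c}
\mathfrak a&\mathfrak b&\mathfrak G\\\hline
\mathfrak G&\mathfrak b&\mathfrak a
\end{array},
\end{equation*}
for which $p_\pi(\mathfrak{a,a})$ equals $1/2$ and $0$ respectively. Let $S(\mathfrak{a,a})=s$ and $S(\mathfrak{b,b})=1$, and let all other scores vanish. The first alignment is optimal for $s\geq1$ and the second for $s\leq1$. Thus optimal alignments can disagree about the frequency of a pair, but here they do so for just one value of the score of that pair.\par}

\medskip
From now on the strings are $X=X_1\dots X_n$ and $Y=Y_1\dots Y_n$, where the pairs $W_i=(X_i,Y_i)$, $i\in\N$, are i.i.d.\ with values in $\mathcal A^2$. This includes the case of two independent i.i.d.\ sequences. We write
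\begin{equation*}
L_n(S):=\max_\pi\, n\langle S,\vec p_\pi\rangle
\end{equation*}
for the optimal score. The main theorem of Hauser and Matzinger \cite[Theorem 3.2]{HM} concerns a random scoring function whose direction has an absolutely continuous law on the unit sphere. It asserts that almost surely the vectors $\vec p_\pi$ of all $S$-optimal alignments tend to a single limit, which depends only on $S$ and on the law of the letters. Our purpose is to give a short, self-contained proof of this theorem. A journal version of \cite{HM} appeared as \cite{HM2}. Our theorem numbers and descriptions of proofs refer to \cite{HM}.

\subsection{Motivation}

\subsubsection{Sequence Alignment}
The proof in \cite{HM} rests on the geometry of a limiting convex set. Rademacher's Theorem, applied to the boundary of the polar body, shows that almost every linear functional has a unique maximizer on this set. The maximizer is then enclosed in a small polytope whose faces are controlled by large deviations. For symmetric scoring functions, Hauser, Matzinger and Popescu \cite{HMP} study planar projections of the limiting set and obtain a rate of convergence from their curvature. One may ask how much of this geometry the convergence itself requires. We shall see that it requires none.

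\subsubsection{First Passage Percolation}
The closest earlier method is that of Hammersley and Welsh \cite[Section 8.2]{HW}; see Krishnan, Rassoul-Agha and Sepp\"al\"ainen \cite{KRS} for a modern account. They perturb the edge weights, bound the length of a geodesic by difference quotients of the passage time, and use the differentiability of a concave function outside a countable set. Bates \cite{Bates} extended this approach to empirical measures along geodesics, for almost every finitely supported weight distribution among others. The underlying perturbation inequality was used for alignments by Amsalu, Hauser and Matzinger \cite{AHM}.

Carried over to alignments, this method gives the simplest route to the theorem that we can extract from the literature. One starts from the perturbation inequality, shows that the limiting score is convex in $S$, and proves or quotes that a convex function has one-sided derivatives which agree almost everywhere. We retain the perturbation inequality, which is \eqref{perturb} below. The convexity and the differentiability theorem are both replaced by the addition of the two inequalities \eqref{two}.

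\subsection{Summary of Main Results}
Our only probabilistic input for the main theorem is the law of large numbers for the score, which goes back to Chv\'atal and Sankoff \cite{CS}. There are a deterministic continuous function $\lambda:\R^I\to\R$ and an event $\Omega_0$ of probability one on which
\begin{equation}\label{lln}
\frac{L_n(S)}{n}\longrightarrow\lambda(S)\quad\text{for all }S\in\R^I.
\end{equation}
A complete proof is given in Section \ref{appendix}. The results are as follows.
\begin{enumerate}
\item Theorems \ref{point} and \ref{main} establish the main theorem of \cite{HM}. The same event $\Omega_0$ serves for all nonexceptional scoring functions, so a random $S$ need not be independent of the strings.
\item Theorem \ref{set} shows that the set of all vectors $\vec p_\pi$ converges in Hausdorff distance. For its convex hull this is \cite[Theorem 2.1]{HM}.
\item Theorem \ref{exponential} recovers the exponential estimate of \cite[Theorem 3.1]{HM} and identifies our limit with the one found there.
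\end{enumerate}
The last two items are complements and play no part in the proof of the first.

\subsection{A Few Key Ideas}
A bounded sequence that fails to converge oscillates across a rational number $r$. Suppose that the frequency of a pair $c$ in $S$-optimal alignments does so, and add $t$ to the score of $c$. Using the alignments of high frequency when $t>0$, and those of low frequency when $t<0$, we see that $\lambda$ changes by more than $tr$. Hence $S$ is the strict global minimizer of $T\mapsto\lambda(T)-rT(c)$ on the line through $S$ in the direction of $c$. Each such line contains at most one point of this kind.

Comparison with a rational slope is an old device for showing that a real function has only countably many corners, see Saks \cite[Chapter IX]{Saks}. Excluding ties by varying one weight at a time is familiar from the isolation lemma of Mulmuley, Vazirani and Vazirani \cite{MVV}. Our contribution is to apply these devices directly to the frequencies.

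For set convergence we apply subadditivity to the distance from a target vector rather than to the score. Gatea \cite{Gatea} uses the distance from a target measure in a related way to define grid entropy in last passage percolation.

\subsection{Some Key Difficulties}
Two obstacles are singled out in \cite{HM}. One altered letter may reorganize a whole optimal alignment, and the limiting set is not known to be strictly convex. As in \cite{HM}, we avoid the first by applying concentration only to optimal values. The second does not arise in Section \ref{point convergence}, where no limiting set appears. Like the earlier proofs, ours gives no test for whether a prescribed scoring function is exceptional.

\section{Point Convergence}\label{point convergence}

Let $e_c\in\R^I$ be the coordinate vector of the pair $c\in I$. For $r\in\Q$ put
\begin{equation*}
N_{c,r}:=\left\{S\in\R^I:\ \lambda(S+te_c)>\lambda(S)+tr\ \text{ for all real }t\neq0\right\},
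\end{equation*}
and let $N$ be the union of these countably many sets.

\begin{theorem}\label{point}
The set $N$ has Lebesgue measure zero. For each $S\notin N$ there is a deterministic vector $\vec p_S$ such that, on $\Omega_0$, every sequence of $S$-optimal alignments $\pi_n$ of $X_1\dots X_n$ and $Y_1\dots Y_n$ satisfies $\vec p_{\pi_n}\to\vec p_S$.
\end{theorem}

\begin{proof}
If $S$ and $S+te_c$ both belonged to $N_{c,r}$ for some $t\neq0$, we would have
\begin{equation}\label{two}
\lambda(S+te_c)>\lambda(S)+tr\quad\text{and}\quad\lambda(S)>\lambda(S+te_c)-tr,
\end{equation}
and adding these gives $0>0$. So $N_{c,r}$ meets each line parallel to $e_c$ at most once. It is a Borel set, since by the continuity of $\lambda$ its defining condition, restricted to $1/k\leq|t|\leq k$, describes an open set for each $k\in\N$. By Fubini's Theorem $N_{c,r}$ is null, and hence so is $N$.

Now fix $S\notin N$ and $c\in I$. For each $r\in\Q$ there is a deterministic $t_r\neq0$ with
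\begin{equation}\label{witness}
\lambda(S+t_re_c)-\lambda(S)\leq t_r r.
\end{equation}
Scoring the $S$-optimal alignment $\pi_n$ with $S+t_re_c$ gives
\begin{equation}\label{perturb}
L_n(S)+n\,t_r\,p_{\pi_n}(c)\leq L_n(S+t_re_c).
\end{equation}
Divide by $n$ and use \eqref{lln} and \eqref{witness}. On $\Omega_0$ we obtain
\begin{equation*}
\limsup_{n\to\infty}p_{\pi_n}(c)\leq r\ \text{ if }t_r>0,\qquad
\liminf_{n\to\infty}p_{\pi_n}(c)\geq r\ \text{ if }t_r<0.
\end{equation*}
Thus no rational lies strictly between the lower and upper limits, and the bounded sequence $p_{\pi_n}(c)$ converges. Every rational above its limit has $t_r>0$, and every rational below it has $t_r<0$. The limit is therefore the deterministic number $p_S(c):=\inf\{r\in\Q:\,t_r>0\}$.
\end{proof}

The convergence is uniform over all optimal alignments, because $\pi_n$ may be chosen to maximize the distance of $\vec p_{\pi_n}$ from $\vec p_S$. It remains to put the result in the form stated in \cite{HM}.

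\begin{theorem}[Hauser and Matzinger]\label{main}
Let $S$ be a random nonzero scoring function such that the law of $S/\|S\|_2$ is absolutely continuous with respect to the uniform measure on the sphere. Then almost surely the empirical distribution vectors of all $S$-optimal alignments converge to one limit, which is determined by $S$ and the law of the letters.
\end{theorem}

\begin{proof}
Since $N$ is null, integration in polar coordinates shows that almost every unit vector has a positive multiple outside $N$. Almost surely, then, $S$ has such a multiple and $\Omega_0$ occurs. Positive scaling does not change the optimal alignments, so Theorem \ref{point} applies.
\end{proof}

\section{Set Convergence of Empirical Distributions}\label{set convergence}

Let $V_n$ be the set of the vectors $\vec p_\pi$ of all alignments of $X$ and $Y$, optimal or not. Following \cite{HM}, define
\begin{equation*}
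SET:=\left\{\vec z\in\R^I:\ \langle S,\vec z\rangle\leq\lambda(S)\text{ for all }S\in\R^I\right\}.
\end{equation*}
We write $d$ for the distance from a point to a set and $d_H$ for the Hausdorff distance, both in the maximum norm. The statements below do not depend on this choice of norm. Nonnegative random variables $U_n$ are said to {\em vanish exponentially} if for every $\epsilon>0$ there are $C,K>0$ such that
\begin{equation*}
\prob[U_n>\epsilon]\leq Ce^{-Kn},\quad\forall\,n\in\N.
\end{equation*}
By the Borel--Cantelli Lemma, this implies $U_n\to0$ almost surely.

\begin{theorem}\label{set}
The set $SET$ is nonempty and compact, and $\max_{\vec z\in SET}\langle S,\vec z\rangle=\lambda(S)$ for all $S$. Both $d_H(V_n,SET)$ and $d_H(\conv V_n,SET)$ vanish exponentially.
\end{theorem}

\begin{proof}
By Lemma \ref{limits} b), for each $\vec z\in[0,1]^I$ there is a constant $\delta(\vec z)\geq0$ such that $|d(\vec z,V_n)-\delta(\vec z)|$ vanishes exponentially. The functions $d(\cdot,V_n)$ are $1$-Lipschitz, and hence so is $\delta$. A union bound over a finite $\epsilon/4$-net of the cube shows that
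\begin{equation*}
U_n:=\max_{\vec z\in[0,1]^I}\left|d(\vec z,V_n)-\delta(\vec z)\right|
\end{equation*}
vanishes exponentially as well. Let $Z$ be the compact set on which $\delta=0$. Then
\begin{equation*}
d(\vec z,V_n)\leq U_n\ \text{ for }\vec z\in Z,\qquad
\delta(\vec p)\leq U_n\ \text{ for }\vec p\in V_n.
\end{equation*}
The second inequality gives $\min\delta=0$, so $Z\neq\emptyset$. Given $\epsilon>0$, compactness provides $\eta\in(0,\epsilon]$ such that $\delta(\vec p)\leq\eta$ implies $d(\vec p,Z)\leq\epsilon$. Then $U_n\leq\eta$ implies $d_H(V_n,Z)\leq\epsilon$, and so $d_H(V_n,Z)$ vanishes exponentially. In view of \eqref{lln}, it follows that $\lambda(S)=\max_{\vec z\in Z}\langle S,\vec z\rangle$.

To identify $Z$, concatenate an alignment of the first $n$ letters of the two strings with an alignment of the next $n$. For $\vec y,\vec z\in Z$ this gives
\begin{equation*}
2\expect\left[d\left(\tfrac12(\vec y+\vec z),V_{2n}\right)\right]\leq
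\expect[d(\vec y,V_n)]+\expect[d(\vec z,V_n)]\longrightarrow0.
\end{equation*}
The closed set $Z$ thus contains its midpoints and is convex. It is therefore the intersection of its supporting half-spaces, which means that $Z=SET$. Finally, the points within a given distance of a convex set form a convex set, whence $d_H(\conv V_n,Z)\leq d_H(V_n,Z)$.
\end{proof}

\begin{theorem}\label{exponential}
Suppose that $\langle S,\cdot\rangle$ has a unique maximizer $\vec p_*$ on $SET$. Then
\begin{equation*}
D_n:=\max\left\{\|\vec p_\pi-\vec p_*\|_\infty:\ \pi\text{ is an $S$-optimal alignment of $X$ and $Y$}\right\}
\end{equation*}
vanishes exponentially. The hypothesis holds for every $S\notin N$, with $\vec p_*=\vec p_S$.
\end{theorem}

\begin{proof}
Let $\epsilon>0$. By compactness and uniqueness, there is $\eta\in(0,\epsilon/2]$ such that every $\vec z\in SET$ with
\begin{equation}\label{near}
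\langle S,\vec z\rangle\geq\lambda(S)-2\eta\|S\|_1
\end{equation}
lies within $\epsilon/2$ of $\vec p_*$. Suppose that $d_H(V_n,SET)\leq\eta$, and let $\pi$ be $S$-optimal. Some point of $V_n$ is within $\eta$ of $\vec p_*$, so $\langle S,\vec p_\pi\rangle\geq\lambda(S)-\eta\|S\|_1$. Some $\vec z\in SET$ is within $\eta$ of $\vec p_\pi$, and this point satisfies \eqref{near}. Hence $D_n\leq\epsilon$, and Theorem \ref{set} gives the first claim.

If $S\notin N$ and $\vec z$ is any maximizer, then \eqref{witness} yields
\begin{equation*}
\lambda(S)+t_rz(c)=\langle S+t_re_c,\vec z\rangle\leq\lambda(S+t_re_c)\leq\lambda(S)+t_rr.
\end{equation*}
So $z(c)\leq r$ when $t_r>0$ and $z(c)\geq r$ when $t_r<0$, which forces $z(c)=p_S(c)$.
\end{proof}

{\footnotesize In \cite[Theorem 3.1]{HM} the bound is stated without the factor $C$. By decreasing $K$ we obtain that form for every $n$ with $\prob[D_n>\epsilon]<1$, and in particular for all large $n$. This restriction is necessary. For independent fair binary strings, the three entries of $\vec p_\pi$ with first letter $\mathfrak a$ sum to $0$ or $1$ when $n=1$, while those of $\vec p_*$ sum to $1/2$. Hence $D_1\geq1/6$ with probability one.\par}

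\section{Appendix: Large Deviations}\label{appendix}

The following lemma is the standard combination of Fekete's superadditivity argument with the method of bounded differences \cite{Azuma,McDiarmid}. We include its proof for completeness.

\begin{lemma}\label{general}
Let $b>0$, and let $g$ be a real function on finite words over $\mathcal A^2$. Suppose that $|g|\leq bn$ on words of length $n$, that $g(vw)\geq g(v)+g(w)$ for all words $v,w$, and that replacing one entry of a word changes $g$ by at most $b$. Put $G_n=g(W_1\dots W_n)$. Then $|G_n/n-\gamma|$ vanishes exponentially for some constant $\gamma$.
\end{lemma}

\begin{proof}
The means $a_n=\expect[G_n]$ are superadditive, so $a_n\geq\lfloor n/m\rfloor a_m-bm$ for all $m,n$. Hence $a_n/n\to\gamma:=\sup_m a_m/m$.

By independence, the increments of the martingale $\expect[G_n\,|\,W_1,\dots,W_i]$, $0\leq i\leq n$, are bounded in absolute value by $b$. For $|x|\leq b$ and $u\in\R$ we have $e^{ux}\leq\cosh(ub)+(x/b)\sinh(ub)$. Successive conditioning therefore gives
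\begin{equation*}
\expect\left[e^{u(G_n-a_n)}\right]\leq\cosh(ub)^n\leq e^{nu^2b^2/2}.
\end{equation*}
Markov's Inequality with $u=\pm\epsilon/b^2$ yields $\prob[|G_n-a_n|\geq\epsilon n]\leq2e^{-n\epsilon^2/(2b^2)}$. Together with $a_n/n\to\gamma$, this proves the lemma.
\end{proof}

\begin{lemma}\label{limits}\hspace{1cm}
\begin{itemize}
\item[a)] There are a deterministic continuous function $\lambda$ and an event $\Omega_0$ of probability one on which \eqref{lln} holds.
\item[b)] For each $\vec z\in[0,1]^I$ there is a constant $\delta(\vec z)$ such that $|d(\vec z,V_n)-\delta(\vec z)|$ vanishes exponentially.
\end{itemize}
\end{lemma}

\begin{proof}
The count vectors $n\vec p_\pi$ have entries in $[0,n]$, and they add when alignments are concatenated. Replacing one pair $(X_i,Y_i)$ while keeping the positions of the gaps alters at most two columns, so it changes each count by at most $2$.

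a) Lemma \ref{general} thus applies to $G_n=L_n(S)$ with $b=2\|S\|_1+1$, and gives an almost sure limit $\lambda(S)$ for each $S$. Let $\Omega_0$ be the event that convergence holds for all $S\in\Q^I$. The functions $L_n/n$ are $1$-Lipschitz for $\|\cdot\|_1$, and hence so is $\lambda$. On $\Omega_0$ the convergence therefore extends to all $S\in\R^I$.

b) By the same observations and the triangle inequality, Lemma \ref{general} applies with $b=2$ to $G_n=-\min_\pi\|n\vec p_\pi-n\vec z\|_\infty=-n\,d(\vec z,V_n)$.
\end{proof}

\end{document}
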